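# THE OPERAD OF CONTINUOUS FUNCTIONS IS QUADRATIC

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

0. Introduction.
1. Operads of continuous operations.
2. Relations among superpositions.
3. The ternary relation and higher syzygies.
4. Operations on manifolds.

## 0. Introduction.

**(0.1)** The aim of this paper is to determine the relations among superpositions of continuous functions. In their work on Hilbert's 13th problem, Kolmogorov [Ko] and Arnold [Ar] showed that all continuous functions can be built from functions of two variables. Ginzburg and Kapranov [GK, (0.7)] read this as a description of the generators of an operad, and asked whether the operad is quadratic: are its defining relations to be found among functions of three variables? We answer this question affirmatively, in the following form.

> *Every identity between superpositions of continuous real functions, in any number of variables, is a formal consequence of identities in two variables and of the single identity $(x+y)+z=x+(y+z)$.*

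This is the subject of Chapters 1–3. In Chapter 4 we replace the line by a closed manifold. Hilbert's problem and the problem of Ginzburg and Kapranov then become questions of homotopy theory. In particular, the negative answer that Hilbert expected is the correct one on every simply connected closed manifold of positive dimension.

**(0.2)** Let us explain where the difficulty lies. A formal derivation is a finite chain of substitutions, so no passage to the limit is allowed. Equivalently, the identity has to be proved in abstract algebras, and these contain infinitesimals. Uniform approximation shows only that the difference of the two sides is infinitesimal. For arbitrary operations on an infinite set one would pack all the variables into one, but there is no continuous injection $\mathbf R^2\to\mathbf R$.

We use the difference of the two sides as a new variable, which prescribes a precision. At that precision, which may itself be infinitesimal, the other variables can be rounded off and packed into one. This proves that the difference is at most $3/4$ of itself.

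The outcome for various spaces $X$ is as follows.

| $X$ | Generators of the operad of maps $X^n\to X$ | Relations |
|---|---|---|
| The line, a segment | binary | in three variables |
| Tori, closed negatively curved manifolds | binary | in three variables |
| Simply connected closed manifolds, non-abelian compact connected Lie groups | of unbounded arity | |

**(0.3)** Chapter 1 fixes the language and gives an explicit list of defining relations (1.2.1). The main result, Theorem 1.2.3, is deduced there from the completeness of this list. Completeness is proved in Chapter 2.

**(0.4)** In Chapter 3 we show, using dimension theory, that the associativity of addition does not follow from identities in two variables. We also show that our presentation needs no higher syzygies.

**(0.5)** Chapter 4 treats a closed manifold $X$. We prove that formal superpositions, taken modulo relations in three variables, form a covering space of the space of maps $X^n\to X$ (Theorem 4.1.1). This gives the second line of the table. The third line comes from the elements $\alpha_1\beta_1^i$ in the stable homotopy groups of spheres at large primes (Theorem 4.3.2).

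**(0.6)** Several earlier results are close to ours. Isbell [Is] generated the theory of continuous functions on cubes with the help of an operation of infinite arity, which sums a series. Marra and Reggio [MR] found a finite axiomatization of that theory. Their infinitary operation eliminates infinitesimals, and it is not available in an operad. For piecewise linear functions there is Chang's completeness theorem [Ch], applied to neural networks in [ZB].

Rings on which all continuous functions act were studied by Tressl [Tr]. The facts in §2.1 have counterparts in his theory, where all identities are assumed from the start. In the discrete setting, reduction to one variable by pairing is familiar from nonstandard extensions [Ke] [Fo]. That Boolean algebras need axioms in three variables is due to Diamond and McKinsey [DM]. Operations on general spaces were studied by Taylor [Ta 1–2], and the argument of §3.2 is his. Kolmogorov-type factorizations of group-valued maps are considered in [BE].

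**(0.7)** We do not obtain a classification of all closed manifolds. It is natural to ask whether generation in bounded arity always forces asphericity; we prove this for orientable manifolds of dimension at most 3. We also leave open the problem of relations for smooth functions.

## 1. OPERADS OF CONTINUOUS OPERATIONS.

### 1.1. Terms and identities.

**(1.1.1)** For a topological space $X$ let $\mathcal C_X(n)$ be the set of continuous maps $X^n\to X$. We can compose such maps, permute and identify their variables, and add dummy variables. Thus $\mathcal C_X$ is an *operad with diagonals*, also called a clone or a Lawvere theory.

The theorem of Kolmogorov and Arnold requires diagonals, and therefore so does the question in [GK]. For example, $xy+yz+zx$ is not a superposition of binary functions without repeated variables. By symmetry it would have the form $f(g(x,y),z)$, and $g$ would be injective on the half-plane $x<y$.

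**(1.1.2)** A *term* is a formal expression built from variables and symbols of elements of $\mathcal C_X(2)$. Unary operations and constants are included by means of dummy variables. An identity between terms is *valid* if its two sides define the same map.

An identity *follows* from a set of identities if it can be obtained from them by finitely many substitutions and replacements of equals by equals. Equivalently, it holds in every set equipped with operations satisfying the given identities.

Let $\mathcal Q_X(n)$ be the set of terms in $x_1,\dots,x_n$ modulo the consequences of all valid identities in at most three variables. There is an evaluation map
$$\mathrm{ev}:\mathcal Q_X(n)\longrightarrow\mathcal C_X(n).$$

**(1.1.3) Definition.** *The operad $\mathcal C_X$ is quadratic if $\mathrm{ev}$ is bijective for every $n$.*

For the line, surjectivity is given by the following theorem. It is due to Kolmogorov [Ko] for functions on a cube; for $\mathbf R^n$ see [FG].

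**(1.1.4) Theorem.** *Every continuous function on $\mathbf R^n$ has the form $\sum_{q=1}^{2n+1}g_q\bigl(\sum_{i=1}^n\psi_{iq}(x_i)\bigr)$ with $g_q,\psi_{iq}\in C(\mathbf R)$.*

Rescaling the intermediate values gives surjectivity for a segment as well.

### 1.2. The defining relations.

We call $F\in C(\mathbf R)$ *homogeneous* if $F(2t)=2F(t)$ for all $t$. We put $E=\{2^k:k\in\mathbf Z\}$.

**(1.2.1) Definition.** *A ring with calculus is a commutative associative unital ring $A$ with an operation $a\mapsto f(a)$ for each $f\in C(\mathbf R)$, subject to the following identities.*

*(i) For each $a$, the map $f\mapsto f(a)$ is a unital ring homomorphism taking the function $t$ to $a$, and $(f\circ g)(a)=f(g(a))$.*

*(ii) $\bigl|\,|a|+|b|\,\bigr|=|a|+|b|$.*

*(iii) If $F$ is homogeneous, and $r,\rho\in C(\mathbf R)$ are such that $r(t)\in E$ wherever $\rho(t)\ne0$, then*
$$\rho(b)\,F\bigl(r(b)\,a\bigr)=\rho(b)\,r(b)\,F(a).$$

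All these identities are valid in $\mathbf R$. Apart from the ring axioms, they involve at most two variables.

**(1.2.2) Theorem.** *Every identity built from the ring operations and continuous functions of one variable which is valid in $\mathbf R$ holds in every ring with calculus.*

The proof is given in Chapter 2. We first deduce the main result.

**(1.2.3) Theorem.** *Every valid identity between terms over $\mathbf R$ follows from the valid identities in two variables and the associativity of addition. In particular, $\mathcal C_{\mathbf R}$ is quadratic.*

*Proof:* Let $A$ satisfy the identities in the statement. Under addition it is an abelian group, uniquely divisible by 2 and 3. The identities
$$4ab=(a+b)^2-(a-b)^2,\qquad (a+c)^2+(a-c)^2=2a^2+2c^2$$
have two variables. Applying the second with $a\pm b$ in place of $a$, as in [JN], we get $(a+c)b+(a-c)b=(2a)b$. So the multiplication, which is commutative and unital, is distributive.

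The associator $(ab)c-a(bc)$ is now additive in each argument and vanishes when two arguments coincide. Hence it is invariant under cyclic permutations. By commutativity the sum of its three cyclic permutations is zero, so the associator is zero.

Thus $A$ is a ring with calculus. By (1.1.4), every binary operation is expressed through addition and unary operations by a valid identity in two variables. Now apply (1.2.2). ∎

**(1.2.4) Corollary.** *The operad of the segment $J=[-1,1]$ is quadratic.*

*Proof:* Let $A$ satisfy the identities in three variables valid in $J$. The operation $t/2$ is injective on $A$, since it has a continuous left inverse. Let $B\supset A$ be the direct limit of $A\to A\to\cdots$ along this operation. We write its elements as $2^ma$. For $f\in C(\mathbf R^2)$ put
$$f(2^ma,2^ma')=2^lg(a,a'),\qquad g(t,t')=2^{-l}f(2^mt,2^mt'),$$
with $l$ so large that $g(J^2)\subset J$. This does not depend on $l$ and $m$.

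By induction the same formula computes any term in three variables. So $B$ satisfies the identities in three variables valid in $\mathbf R$, and by (1.2.3) it satisfies all valid identities. An identity valid in $J$ becomes one valid in $\mathbf R$ when we insert the retraction $\mathbf R\to J$ at every argument and every variable. This retraction acts identically on $A$, so the identity holds in $A$. ∎

## 2. RELATIONS AMONG SUPERPOSITIONS.

### 2.1. Reduction to ordered domains.

**(2.1.1)** Let $A$ be a ring with calculus. For a constant function $c$, the element $c(a)=c(0(a))=c(0)$ is independent of $a$. So $A$ is an $\mathbf R$-algebra, and functions act on scalars in the usual way. It is reduced, since $a=\sqrt[3]{a^3}$.

Put $I=[1,3/2]$. Every continuous function on $I$ extends to a homogeneous function. The function
$$\theta(t)=\frac54+\frac{t}{4(1+|t|)}$$
is a homeomorphism of $\mathbf R$ onto the interior of $I$. Every $f\in C(\mathbf R)$ can be written as
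$$f=\frac{u\circ\theta}{v\circ\theta},\qquad u,v\in C(I),\tag{2.1.2}$$
where $v$ vanishes exactly at the ends of $I$. Indeed, take $v\circ\theta=(1+t^2)^{-1}(1+f^2)^{-1}$.

For $i=0,1$ let $Z_i$ be the union of $\{0\}$ and the segments $[2^k,3\cdot2^k]$ with $k\equiv i \pmod 2$. Let $s_i\in C(\mathbf R)$ be equal to $2^k$ on each such segment, linear between them, and zero for $t\le0$. Then $t/3\le s_i(t)\le t$ for $t\ge0$. The interiors of $Z_0$ and $Z_1$ cover $(0,\infty)$.

**(2.1.3) Lemma.** *If $(a-b)y=0$ in $A$, then $(f(a)-f(b))y=0$ for every $f\in C(\mathbf R)$.*

*Proof:* The functions having this property for all $a,b,y$ form a subalgebra of $C(\mathbf R)$. It is closed under composition and under taking reciprocals of nowhere vanishing functions. Since $t$ and $|t|$ are homogeneous, (2.1.2) shows that it is enough to treat a homogeneous $F$.

Let $\chi_0+\chi_1=1$ be a partition of unity on $(0,\infty)$ with $\chi_i$ vanishing outside $Z_i$. Put
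$$r_i(t)=s_i(t^2),\qquad \rho_i(t)=t^4\chi_i(t^2)/r_i(t),\qquad\rho_i(0)=0.$$
The function $r_i$ is divisible by $t$ in $C(\mathbf R)$, so $r_i(y)a=r_i(y)b$. By (1.2.1)(iii),
$$y^4F(a)=\sum_i\rho_i(y)F(r_i(y)a)=\sum_i\rho_i(y)F(r_i(y)b)=y^4F(b).$$
Since $A$ is reduced, the lemma follows. ∎

**(2.1.4)** In a reduced ring, every element of a minimal prime $\mathfrak p$ is annihilated by an element outside $\mathfrak p$. By (2.1.3) the calculus descends to $A/\mathfrak p$. The ring $A$ embeds in the product of these quotients. So *for the rest of this chapter we assume that $A$ is an integral domain.* Let $K$ be its field of fractions.

Write $a\ge0$ if $|a|=a$. By (1.2.1)(i) these elements are exactly the squares. They are therefore closed under multiplication, and by (ii) they are closed under addition. Since $|a|^2=a^2$ and $|-a|=|a|$, one of $a,-a$ is $\ge0$, and both are only when $a=0$. Thus $A$ and $K$ are totally ordered.

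**(2.1.5) Lemma.** *Let $f,g\in C(\mathbf R)$, and suppose that $g$ vanishes wherever $f$ does. Then $f(a)=0$ implies $g(a)=0$.*

*Proof:* By compactness there are $c_1>c_2>\cdots\to0$ such that $|t|\le j$ and $|f(t)|\le c_j$ imply $|g(t)|\le1/j^2$. Take a continuous increasing function $\omega$ with $\omega(0)=0$ and $\omega(c_{j+1})=1/j$. The quotient $h=g/\omega(|f|)$, extended by zero, is continuous. Hence $g(a)=h(a)\,\omega(|f(a)|)=0$. ∎

**(2.1.6)** For a closed set $Z\subset\mathbf R$ we write $a\in Z$ if $f(a)=0$ for a function $f$ whose zero set is $Z$. By (2.1.5) the choice of $f$ does not matter.

If $a\in Z$, then $g(a)$ depends only on $g|_Z$, and $g|_Z\ge0$ implies $g(a)\ge0$. We have $g(a)\in Z$ if and only if $a\in g^{-1}(Z)$. Using sums of squares and products of functions, we see that $a$ lies in $Z\cap Z'$ if and only if it lies in both sets, and in $Z\cup Z'$ if and only if it lies in one of them.

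### 2.2. Scales.

**(2.2.1)** Let $w\in A$, $w>0$, and let $g$ be a bounded continuous function on $(0,\infty)$. The function $G$ equal to $tg(t)$ for $t>0$ and to $0$ for $t\le0$ is continuous. Put
$$g[w]=G(w)/w\in K.$$
This construction has three properties.

(a) The map $g\mapsto g[w]$ is a homomorphism of $\mathbf R$-algebras.

(b) If $w\in Z$ and $g\ge0$ on $Z\cap(0,\infty)$, then $g[w]\ge0$. The same holds with both inequalities strict.

(c) If $\kappa\in C(\mathbf R)$ is zero for $t\le0$ and positive for $t>0$, then $\kappa(w)>0$ and $g[\kappa(w)]=(g\circ\kappa)[w]$.

After clearing denominators, the equalities in (a) and (c) are identities in one variable. The inequalities follow from (2.1.6). For the strict ones, note that $w\in(-\infty,0]$ would mean $w\le0$.

**(2.2.2)** A *scale* is an element $e>0$ of $A$ such that $e\in E\cup\{0\}$. By (b), $g[e]$ is defined for every bounded function $g:E\to\mathbf R$, by means of any bounded continuous extension.

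Below every $w>0$ there is a scale. Indeed, $w\in Z_i$ for some $i$, and then $s_i(w)$ is a scale with $s_i(w)\le w$.

In (1.2.1)(iii) we may choose $r$ and $\rho$ both equal to $t$ on $E\cup\{0\}$. Taking $b=e$ and cancelling $e$, we obtain
$$F(ea)=eF(a)\tag{2.2.3}$$
for every scale $e$ and every homogeneous $F$.

The next lemma packs a scale and a rounded value of an arbitrary element into a new scale.

**(2.2.4) Lemma.** *Let $e$ be a scale and let $a\in A$ satisfy $a\in I$. Let $\Phi\subset C(I)$ be a finite set and $\delta:E\to(0,1]$ any function. There are a scale $e'$ and maps $\nu:E\to E$, $q:E\to I$ such that*
$$g[e]=(g\circ\nu)[e'],\qquad \bigl|f(a)-(f\circ q)[e']\bigr|\le\delta[e]$$
*for all bounded $g:E\to\mathbf R$ and all $f\in\Phi$.*

*Proof:* Put $w=ea>0$. We apply (2.2.3) three times.

First, the distance to the set $Z=\{0\}\cup\bigcup_{\varepsilon\in E}\varepsilon I$ is homogeneous and vanishes on $I$. So $w\in Z$.

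Second, let $r$ be a homogeneous function which is zero for $t\le 0$, positive for $t>0$, and equal to 1 on $I$. Then $r(w)=e$.

Third, extend $f\in\Phi$ to a continuous function $\hat f$ on $(0,\infty)$ with $\hat f(2t)=\hat f(t)$. Then $t\hat f(t)$, extended by zero, is homogeneous. So $\hat f[w]=f(a)$.

Now divide each $\varepsilon I$ into finitely many segments on which every $\hat f$ oscillates by at most $\delta(\varepsilon)$. Arrange all these segments in increasing order and split them into two families, taking them alternately. By (2.1.6), for one of the families we have
$$w\in\{0\}\cup\bigcup_{k\in\mathbf Z}J_k,$$
where the segments $J_k$ of this family are disjoint and numbered in increasing order.

Choose $\kappa$ as in (c) with $\kappa=2^k$ on $J_k$. Then $e'=\kappa(w)$ is a scale. Pick $t_k\in J_k$ and put
$$\nu(2^k)=r(t_k),\qquad q(2^k)=t_k/r(t_k).$$
On every $J_k$ we have
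$$g\circ r=g\circ\nu\circ\kappa,\qquad |\hat f-f\circ q\circ\kappa|\le\delta\circ r.$$
Evaluating at $w$ and using (a), (b), (c) gives the lemma. ∎

### 2.3. A Nullstellensatz.

Let $\mathcal P$ be the algebra of real polynomials in the symbols $f(x_i)$, where $f\in C(I)$ and $1\le i\le N$. Its elements can be evaluated at points of $I^N$, and also at tuples of elements of $A$ lying in $I$.

**(2.3.1) Proposition.** *Let $\varphi,\psi\in\mathcal P$, and suppose that $\psi$ vanishes at every zero of $\varphi$ in $I^N$. Let $a=(a_1,\dots,a_N)\in A^N$ with all $a_i\in I$. Then $\varphi(a)=0$ implies $\psi(a)=0$.*

*Proof:* Replace $\varphi$ and $\psi$ by their squares. Suppose that $\psi(a)>0$, and choose a scale $e$ with
$$4e\le\psi(a).$$

Let $\Phi$ be the finite set of functions occurring in $\varphi$ and $\psi$. There is a real number $C\ge1$ with the following property. In any ordered field containing $\mathbf R$, if the values of the symbols $f(x_i)$ stay bounded by $\max_I|f|$ and change by at most $d$, then $\varphi$ and $\psi$ change by at most $Cd$.

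For $\varepsilon\in E$ put $\sigma(\varepsilon)=\min(\varepsilon,1)$, so that $\sigma[e]\le e$. The function $\varphi$ is positive on the compact set where $\psi\ge\sigma(\varepsilon)$. Hence there is $\eta(\varepsilon)\in(0,1]$ such that
$$\eta(\varepsilon)\bigl(\psi-\sigma(\varepsilon)\bigr)\le\varphi\quad\text{on }I^N.\tag{2.3.2}$$
Put $\delta=\eta\sigma/C$.

Apply (2.2.4) successively to $a_1,\dots,a_N$. After each step, pull back $\delta$ and the maps already obtained along the new map $\nu$. This produces a scale $e'$ and maps $\nu:E\to E$, $q=(q_1,\dots,q_N):E\to I^N$ such that
$$g[e]=(g\circ\nu)[e'],\qquad |f(a_i)-(f\circ q_i)[e']|\le\delta[e]$$
for all bounded $g$, all $f\in\Phi$ and all $i$. By the choice of $C$,
$$(\varphi\circ q)[e']\le\eta[e]\sigma[e],\qquad \psi(a)\le(\psi\circ q)[e']+\sigma[e].$$

By (2.3.2) we have the inequality $(\eta\circ\nu)(\psi\circ q-\sigma\circ\nu)\le\varphi\circ q$ of functions on $E$. Evaluating it at $e'$ gives
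$$\eta[e]\bigl((\psi\circ q)[e']-\sigma[e]\bigr)\le\eta[e]\sigma[e].$$
Since $\eta[e]>0$, we get $(\psi\circ q)[e']\le2\sigma[e]$. So $\psi(a)\le3e$, a contradiction. ∎

**(2.3.3) End of the proof of Theorem 1.2.2.** Let $T$ be an expression which vanishes identically on $\mathbf R$. Introduce variables $y_1,\dots,y_N$ for its distinct subexpressions, with $y_N$ standing for $T$. The way $T$ is built is recorded by equations of the forms
$$y_j=y_k+y_l,\qquad y_j=y_ky_l,\qquad y_j=f(y_k).$$
Let $P$ be the sum of the squares of the differences of their two sides. Over $\mathbf R$, the equation $P=0$ implies $y_N=0$.

Put $x_j=\theta(y_j)$. By (2.1.2), write each $y_j$, and each $f(y_j)$ occurring in $P$, as a fraction $u(x_j)/v(x_j)$. Let $V$ be the product of all the denominators. For large $M$, the expressions $\varphi=V^MP$ and $\psi=V^My_N$ belong to $\mathcal P$, and $\psi$ is divisible by $V$. So $\psi$ vanishes on the boundary of $I^N$ and at the interior zeros of $\varphi$.

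Assign values in $A$ to the variables of $T$. Let $b_j$ be the resulting values of the subexpressions, and put $a_j=\theta(b_j)$. Then $a_j\in I$, the element $V(a)$ is invertible, and $\varphi(a)=0$. By (2.3.1), $V(a)^Mb_N=0$, so $b_N=0$. ∎

## 3. THE TERNARY RELATION AND HIGHER SYZYGIES.

### 3.1. Two variables are not enough.

**(3.1.1) Theorem.** *The associativity of addition does not follow from the identities in two variables valid in $\mathbf R$.*

We use two facts of dimension theory [HW, Ch. IV]. If a continuous map from a $d$-dimensional box to a Euclidean space takes every two opposite faces to disjoint sets, then its image has dimension at least $d$. A subset of the plane has dimension at most 2, with equality only if it has interior points.

**(3.1.2) The construction.** Fix a maximal filter $\mathcal U$ of non-empty open subsets of $\mathbf R^3$, with coordinates $x,y,z$. A property of points holds *generically* if it holds on a member of $\mathcal U$. By maximality, a property defining an open set either holds generically or fails generically.

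Let $A$ be the set of continuous functions $a(x,y,z,s)$, two functions being identified if they agree near $(p,0)$ for generic $p\in\mathbf R^3$. Continuous operations act on $A$ pointwise. The substitution $s\mapsto-s$ is an automorphism $\tau$ of $A$. Let $\bar a$ denote the restriction of $a$ to $s=0$.

Call $a$ *special* if, near a generic point, $\bar a$ is a non-constant function of $x$ alone. Put $\alpha a=\tau a$ if $a$ is special, and $\alpha a=a$ otherwise. Then $\alpha$ is an involution which does not change $\bar a$.

Call a pair $(a,b)$ *flat* if $(\bar a,\bar b)$ is independent of $z$ near a generic point. For $f\in C(\mathbf R^2)$ define
$$f^*(a,b)=\begin{cases}\alpha f(\alpha a,\alpha b)&\text{if $(a,b)$ is flat,}\\ f(a,b)&\text{otherwise.}\end{cases}$$
The new addition is not associative:
$$\bigl((x+s)+^*y\bigr)+^*z=x+y+z-s,\qquad (x+s)+^*(y+^*z)=x+y+z+s.$$
Projections still act as projections. So the new operations satisfy all valid identities in two variables, and the theorem follows, once we prove the next lemma.

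**(3.1.3) Lemma.** *We have $f^*(g^*(a,b),h^*(a,b))=(f(g,h))^*(a,b)$.*

*Proof:* Put $u=g^*(a,b)$ and $v=h^*(a,b)$. If $(a,b)$ is flat, so is $(u,v)$, and the equality is clear. It is also clear if neither pair is flat.

Suppose that only $(u,v)$ is flat. We must prove that $\alpha f(\alpha u,\alpha v)=f(u,v)$. Let $B=\{k(u,v):k\in C(\mathbf R^2)\}$. If $B$ has no special element, there is nothing to prove. So let $w\in B$ be special. It is enough to show that $\alpha=\tau$ on $B$.

Put $G=(\bar a,\bar b)$ and $H=(\bar u,\bar v)$. Then $\bar w$ is a function of $H$, and $H$ is a function of $G$. Choose $U\in\mathcal U$ such that on every box in $U$ the map $G$ depends on $z$, the map $H$ does not, and $\bar w$ is a non-constant function of $x$ alone.

We claim that $H$ depends on $x$ alone near a generic point. Otherwise, after shrinking $U$, it depends on $y$ on every box in $U$. Take such a box and shrink it in three steps.

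1. Choose two points differing only in $z$ at which $G$ differs, and take the segment between them as the range of $z$. Shrink the ranges of $x$ and $y$ until $G$ takes the two $z$-faces to disjoint sets.
2. In the new box choose two points differing only in $y$ at which $H$ differs, and take the segment between them as the range of $y$. Shrink the range of $x$ until $H$ takes the two $y$-faces to disjoint sets.
3. Shrink the range of $x$ so that $\bar w$ has different values at its ends.

Now $G$ takes every two opposite faces to disjoint subsets of the plane. This is impossible, and the claim follows.

Steps 1 and 3 can be carried out on a rectangle $y=\mathrm{const}$ in any box in $U$. Hence the image under $G$ of every box in $U$ has interior points.

Let $c\in B$ be non-special, and write $c=k(a,b)$. By the claim, $\bar c$ is locally constant on some $U'\in\mathcal U$ contained in $U$. If $D\subset U'$ is an open box, then $k$ is constant on $G(D)$. The points $p\in D$ for which $G(p)$ is interior to $G(D)$ form a dense open subset of $D$. For such $p$, the function $c$ is constant near $(p,0)$. This property therefore holds generically, and $\tau c=c=\alpha c$. ∎

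### 3.2. Higher syzygies.

**(3.2.1)** A resolution of an operad is built by attaching cells for relations, then for relations among relations, and so on. Start with the free operad with diagonals on the set $\mathcal C_{\mathbf R}(2)$. Attach freely a 1-simplex joining the two sides of each relation listed in (1.2.3). Let $\mathcal R$ be the resulting simplicial operad with diagonals. No further cells are needed.

**(3.2.2) Corollary.** *For each $n$, the map from $|\mathcal R(n)|$ to the discrete set $\mathcal C_{\mathbf R}(n)$ is a homotopy equivalence.*

*Proof:* By (1.2.3) we have $\pi_0\mathcal R=\mathcal C_{\mathbf R}$. We now argue as in [Ta 1]. A term representing the median of three numbers gives an operation $m$ on $Y=|\mathcal R(n)|$. The maps $m(x,y,y)$, $m(y,x,y)$ and $m(y,y,x)$ are homotopic to the projection $y$.

For any base point and any $i\ge1$, the homomorphism induced by $m$ on $\pi_i(Y)^3$ is therefore trivial on each factor, and hence trivial. But $m(x,x,x)$ is homotopic to the identity. So $\pi_i(Y)$ is trivial. ∎

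## 4. OPERATIONS ON MANIFOLDS.

In this chapter $X$ is a closed connected smooth manifold of dimension $d>0$, with a Riemannian metric. The sets $\mathcal C_X(n)$ carry the uniform metric.

### 4.1. The covering theorem.

**(4.1.1) Theorem.** *The set $Q=\mathcal Q_X(n)$ has a topology for which $\mathrm{ev}:Q\to\mathcal C_X(n)$ is a covering of a union of components, and the composition $\mathcal C_X(2)\times Q\times Q\to Q$ is continuous. In particular, a map homotopic to a superposition of binary operations is itself such a superposition.*

Identify $J=[-1,1]$ with an arc in $X$ and choose a retraction $X\to J$. Let $Q_J\subset Q$ be the set of elements fixed by this retraction. It satisfies the identities in three variables valid in $J$. By (1.2.4), the whole operad $\mathcal C_J$ acts on it.

**(4.1.2) Lemma.** *The map $\mathrm{ev}:Q_J\to C(X^n,J)$ is bijective.*

*Proof:* Choose an embedding $u:X\to J^m$. By Tietze's theorem, every map $X^2\to J$ has the form $H(u(x),u(y))$ with $H\in\mathcal C_J(2m)$. This is a valid identity in two variables. By induction on terms, every element of $Q_J$ has the form $H(u(x_1),\dots,u(x_n))$ with $H\in\mathcal C_J(mn)$. Every map $X^n\to J$ also has this form, which gives surjectivity.

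Suppose that $H$ and $H'$ agree on $u(X)^n$. Let $\delta:J^m\to J$ have zero set $u(X)$. By Tietze's theorem there is $L\in\mathcal C_J(mn+n)$ with
$$L(t,0)=H(t),\qquad L(t,\delta(t_1),\dots,\delta(t_n))=H'(t)$$
for all $t=(t_1,\dots,t_n)\in(J^m)^n$. Since $\delta(u(x_i))=0$ in $Q_J$, the elements defined by $H$ and $H'$ coincide. ∎

**(4.1.3) Proof of Theorem 4.1.1.** Choose vector fields $v_1,\dots,v_N$ spanning every tangent space. For $t\in J^N$ let $\Phi(x,t)$ be obtained from $x$ by flowing along them in turn for the times $t_1,\dots,t_N$. We regard $\Phi$ as a term built from $N$ binary operations.

The map $(x,t)\mapsto(x,\Phi(x,t))$ is a submersion along $t=0$. Restrict it to a subbundle of $X\times\mathbf R^N$ complementary to the kernels, and apply the inverse function theorem. We obtain $\varepsilon>0$ and a continuous map $\tau:X^2\to J^N$ such that
$$\tau(x,x)=0,\qquad \Phi(x,\tau(x,y))=y\quad\text{if }\operatorname{dist}(x,y)\le2\varepsilon.$$
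Put $D(x,y)=\Phi(x,\tau(x,y))$.

Let $a\in Q$, and let $g\in\mathcal C_X(n)$ be within $2\varepsilon$ of $\mathrm{ev}\,a$. Using (4.1.2), define
$$s_a(g)=\Phi\bigl(a,\tau(\mathrm{ev}\,a,g)\bigr)\in Q.$$
This is the unique element $b$ over $g$ with $D(a,b)=b$. We have $s_a(\mathrm{ev}\,a)=a$.

For $\eta>0$, multiply $\tau$ by a cut-off function equal to 1 near the diagonal, with support so small that the resulting operation $D_\eta$ satisfies $\operatorname{dist}(x,D_\eta(x,y))\le\eta$ everywhere. By (4.1.2), $D_\eta(a,b)=D(a,b)$ whenever $\mathrm{ev}\,a$ and $\mathrm{ev}\,b$ are close enough. The identity
$$D\bigl(x,D_\varepsilon(D_\varepsilon(x,y),z)\bigr)=D_\varepsilon(D_\varepsilon(x,y),z)$$
is valid and has three variables. Hence there is $\varepsilon'>0$ such that
$$s_{s_a(g)}(h)=s_a(h)\quad\text{if }\operatorname{dist}(\mathrm{ev}\,a,g)\le\varepsilon'\text{ and }\operatorname{dist}(g,h)\le\varepsilon'.\tag{4.1.4}$$

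Let $B$ be the open ball of radius $\varepsilon'/2$ about $f$. By (4.1.4), an element $b$ over a point of $B$ lies in $s_a(B)$ for exactly one $a$ over $f$, namely $a=s_b(f)$. The same formula shows that these decompositions into sheets agree locally on overlapping balls. They make $Q$ a covering space.

For continuity, fix $\mu\in\mathcal C_X(2)$. For small $\eta$ and for $\mu'$ near $\mu$, the identities
$$D\bigl(\mu(x,z),\mu(D_\eta(x,y),z)\bigr)=\mu(D_\eta(x,y),z),\qquad D\bigl(\mu(x,y),\mu'(x,y)\bigr)=\mu'(x,y)$$
are valid, as is the analogue of the first for the second argument of $\mu$. Let $a',b'$ be near $a,b$. Then each element of the sequence $\mu(a,b)$, $\mu(a',b)$, $\mu(a',b')$, $\mu'(a',b')$ lies on the sheet through the preceding one. By (4.1.4) the last lies on the sheet through the first. ∎

### 4.2. Quadratic manifolds.

**(4.2.1) Theorem.** *Suppose that $X$ is a torus, or that $X$ is aspherical and every non-trivial element of $G=\pi_1X$ has cyclic centralizer. Then $\mathcal C_X$ is quadratic. In particular, this holds if $X$ has negative sectional curvature.*

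*Proof:* Homotopy classes of maps $f:X^n\to X$ are conjugacy classes of homomorphisms $G^n\to G$. Evaluation at a point identifies $\pi_1(\mathcal C_X(n),f)$ with the centralizer of the image of $f_*$, see [Go].

If $X$ is a torus, put $S=X$. Otherwise, if $H^1(X,\mathbf Z)\ne0$, let $S$ be an embedded circle on which some integral class takes the value 1. In both cases $S$ is a retract of $X$ and an abelian group, and we extend maps defined on $S$ by means of the retraction. The group laws have at most three variables, so we may use them in $Q$.

Call an element of $Q$ *normal* if it has one of the forms
$$\text{(I)}\quad u(x_i),\qquad\qquad\text{(II)}\quad\gamma\bigl(\lambda_1(x_1)+\dots+\lambda_n(x_n)\bigr).$$
Here $u:X\to X$ and $\lambda_i:X\to S$ are arbitrary, and $\gamma:S\to X$ maps $\pi_1S$ isomorphically onto a maximal abelian subgroup of $G$. If $H^1(X,\mathbf Z)=0$, only (I) is used.

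*Every homotopy class contains the value of a normal element.* This is clear for tori. In the other case, suppose that a homomorphism $G^n\to G$ is non-trivial on at least two factors. The images of the factors commute, so they all lie in one maximal cyclic subgroup, and we use (II). Otherwise we use (I).

*Every element of $Q$ is joined by a path to a normal one.* Argue by induction on a term $\mu(a,b)$. By (4.1.1) we may deform $\mu$, $a$ and $b$ to normal forms. Every map $S\to S$ is homotopic to an endomorphism, and every map $S\to X$ is homotopic to $\gamma h$, with $\gamma$ as in (II) and $h$ an endomorphism. Making these deformations, expanding sums and collecting the summands in each variable gives a normal element.

*Normal elements with homotopic values are joined by a path.* If the induced homomorphism is non-trivial on at most one factor, both elements can be deformed to the form (I) with the same $i$. The map $u$ is then determined up to homotopy. Otherwise both have the form (II). After a homotopy of one of the maps $\gamma$, they induce the same homomorphism, and both subgroups $\gamma_*\pi_1S$ equal the centralizer of its image. After composing with an automorphism of $S$, the corresponding maps $\gamma$ and $\lambda_i$ are homotopic.

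*Loops lift to loops.* At the value of an element (I), every loop in $\mathcal C_X(n)$ is homotopic to one obtained by varying $u$. At the value of an element (II) which is not null-homotopic, every loop is homotopic to one obtained by translating $\lambda_1$ along a loop in $S$. Both statements follow from the description of $\pi_1$ as a centralizer. These variations give loops in $Q$.

So the covering $\mathrm{ev}$ has exactly one sheet over each component. ∎

### 4.3. Failure of the superposition theorem.

**(4.3.1)** Let $\gamma:S^m\to Y$ be a map to a finite complex, and let $C=Y\cup_\gamma e^{m+1}$. We call $\gamma$ *visible* in either of the following cases.

(1) The map $H_m(\gamma;\mathbf Q)$ is non-zero.

(2) That map is zero, and there are classes $a_j,b_j\in H^{>0}(C;\mathbf Q)$ such that $\sum a_jb_j\in H^{m+1}(C;\mathbf Q)$ is non-zero but restricts to zero on $Y$.

**(4.3.2) Theorem.** *Let $X$ be orientable, and suppose that some finite connected cover $Y$ of $X$ has a visible map $\gamma:S^m\to Y$ with $m\ge3$ odd. Then for every $k$ there is a map $X^n\to X$, for some $n$, which is not homotopic to any superposition of operations of at most $k$ variables.*

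The idea is that operations of bounded arity do not involve the $p$-torsion in the stable stems when $p$ is large, and that this property survives superposition.

**(4.3.3) Pure maps.** Fix an odd prime $p$ and localize spectra at $p$. The stable stems $\pi^s_j$ then vanish for $0<j<2p-3$. If $W$ and $W'$ are given as finite wedges of spheres $S^a$ with $a\ge0$, an element of $\pi_i\mathrm{Map}(W,W')$ is a matrix of elements of stable stems. Call it *pure* if its entries in positive stems vanish.

Consider the symmetric monoidal $\infty$-category of decreasingly filtered spectra [Lu, §3.1]. Let $S^a\langle a\rangle$ be the object equal to $S^a$ in filtration degrees $\le a$ and to zero in higher degrees. Finite wedges of these objects form a symmetric monoidal subcategory $\mathcal W$, and forgetting the filtration is a symmetric monoidal functor. We have
$$\mathrm{Map}(S^a\langle a\rangle,S^b\langle b\rangle)\simeq\begin{cases}\mathrm{Map}(S^a,S^b),&b\ge a,\\ \text{a point},&b<a.\end{cases}$$
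So on $\pi_0$ and $\pi_1$ of mapping spaces in $\mathcal W$ the forgetful functor is injective, and its image consists of the pure elements. It is bijective on both if the source has dimension at most $2p-5$.

**(4.3.4) Coalgebras and the Hopf invariant.** By a *coalgebra* we mean an object $W$ with a map $\Delta:W\to W\wedge W$, subject to no axioms. A morphism is a map $f:W\to W'$ together with a homotopy from $\Delta'f$ to $(f\wedge f)\Delta$. Morphisms can be composed and smashed. Taking suspension spectra turns pointed maps of spaces into morphisms, compatibly with both operations.

Suppose that the underlying map of a morphism $f$ is null. A null-homotopy turns the given homotopy into a loop at zero in $\mathrm{Map}(W,W'\wedge W')$. Its class
$$H(f)\in\operatorname{Coker}\bigl(\Delta'_*:\pi_1\mathrm{Map}(W,W')\to\pi_1\mathrm{Map}(W,W'\wedge W')\bigr)$$
is a stable Hopf invariant, cf. [BS]. It does not depend on the null-homotopy. Indeed, changing the latter by a loop $u$ changes the result by $\Delta'u$ and by $(u\wedge u)\Delta$, and the second loop is trivial because the diagonal $S^1\to S^1\wedge S^1$ is null. From the definition, $H(f)$ depends only on the homotopy class of the morphism, and $H(fg)=H(f)\circ g$ for every morphism $g$.

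Let $\gamma:S^m\to Y$ be stably null. A null-homotopy splits $\Sigma^\infty C$ as $\Sigma^\infty Y\vee S^{m+1}$. Since $\Sigma^\infty C$ is the cofibre of $\gamma$ as a coalgebra, its diagonal on the last summand represents $\pm H(\gamma)$. Thus, in case (2) of (4.3.1),
$$\Bigl\langle\sum a_j\otimes b_j,\,H(\gamma)\Bigr\rangle=\pm\Bigl\langle\sum a_jb_j,\,[S^{m+1}]\Bigr\rangle.\tag{4.3.5}$$
The right side is a non-zero rational number independent of $p$.

**(4.3.6) Proof of Theorem 4.3.2.** Pass to the cover corresponding to the intersection of all subgroups of $\pi_1X$ of index at most $[\pi_1X:\pi_1Y]$. The map $\gamma$ lifts and remains visible. So we may assume that $\pi_1Y$ is preserved by all endomorphisms of $\pi_1X$. Then $Y\to X$ is a normal cover and every operation on $X$ lifts to $Y$. In case (2), replace $\gamma$ by a non-zero multiple which is stably null. It remains visible.

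*Construction of the map.* Choose a large prime $p\equiv1\pmod d$ and put $i=(m-1)/2<p$. By Toda [To], the element $\alpha_1\beta_1^i$ is non-zero, where $\alpha_1\in\pi^s_{2p-3}$ and $\beta_1\in\pi^s_{2p^2-2p-2}$.

The element $\alpha_1$ desuspends to $S^3$. The element $\beta_1$ desuspends to $S^{2p-1}$, because the double suspension $\pi_j(S^{2l-1})\to\pi_{j+2}(S^{2l+1})$ is onto at $p$ for $j\le2lp-3$, see [Se]. Since $m+2p-3\ge2p$, composing these desuspensions represents $\alpha_1\beta_1^i$ by a map $\alpha:S^L\to S^m$, where
$$L=m+(2p-3)+i(2p^2-2p-2)\equiv m-1-2i=0\pmod d.$$

Put $n=L/d$ and consider the composite
$$X^n\longrightarrow S^L\xrightarrow{\ \alpha\ }S^m\xrightarrow{\ \gamma\ }Y\longrightarrow X,$$
whose first map has degree one. Suppose that it is homotopic to a superposition of operations of at most $k$ variables. Lift the operations and the homotopy, and compose with a deck transformation. We find that
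$$f=\gamma\alpha c:Y^n\longrightarrow Y$$
is homotopic to such a superposition on $Y$. Here the degree of $c:Y^n\to S^L$ is a power of the degree of the cover, so it is prime to $p$.

*Superpositions lift to $\mathcal W$.* We take $p$ so large that $kd\le2p-5$ and $H_*(Y,\mathbf Z)$ has no $p$-torsion. Then $W=\Sigma^\infty Y_+$ and $\bar W=\Sigma^\infty Y$ are wedges of spheres. By (4.3.3) they lift to coalgebras in $\mathcal W$. Fix such lifts, and use their smash powers to lift $\Sigma^\infty (Y^j)_+=W^{\wedge j}$.

Call a morphism between these coalgebras *liftable* if it comes, up to homotopy, from a morphism of coalgebras in $\mathcal W$. Liftable morphisms are closed under composition and smash product, and include the permutations of factors. By (4.3.3), every morphism whose source has dimension at most $kd$ is liftable: both the map and the homotopy lift.

A superposition is a composite of permutations and of products of maps of the forms $Y\to Y^2$, $Y\to\mathrm{pt}$, and $Y^j\to Y$ with $j\le k$. So it gives a liftable morphism. Composing with $W\to\bar W$, we conclude that the morphism $\bar f:W^{\wedge n}\to\bar W$ induced by $f$ is liftable.

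*The contradiction.* In case (1), for large $p$ there is a pure map $\lambda:\bar W\to S^m$ such that $\lambda\gamma$ is a unit. Then $\lambda\bar f$ is pure. But its entry on the top sphere of $W^{\wedge n}$ is a unit multiple of $\alpha_1\beta_1^i$.

In case (2), the map $\bar f$ is null. By (4.3.3) its lift is null too, so $H(\bar f)$ has a pure representative. For large $p$, the class $\sum a_j\otimes b_j$ is realized by a pure map $\lambda:\bar W\wedge\bar W\to S^{m+1}$. The composite $\lambda\Delta$ is pure and is zero on homology, hence null. Therefore $\lambda H(\bar f)$ is well defined and pure. On the other hand,
$$\lambda H(\bar f)=\lambda H(\gamma)\circ\alpha c,$$
and $\lambda H(\gamma)$ is a unit for large $p$ by (4.3.5). Again the entry on the top sphere is a unit multiple of $\alpha_1\beta_1^i$, which contradicts purity. ∎

**(4.3.7) Corollary.** *The operad $\mathcal C_X$ is not generated by operations of bounded arity in each of the following cases:*

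*a) $X$ is orientable and has finite fundamental group;*

*b) $X$ is a non-abelian compact connected Lie group;*

*c) $X$ is an orientable 3-manifold which is not aspherical.*

*Proof:* a) Let $Y$ be the universal cover. Its rational homotopy is not concentrated in even degrees, since its cohomology would then be a polynomial ring. Let $m$ be the least odd number with $\pi_m(Y)\otimes\mathbf Q\ne0$, and let $\gamma\in\pi_m(Y)$ have infinite order. We show that $\gamma$ is visible. We may assume that $H_m(\gamma;\mathbf Q)=0$.

The rational Postnikov stage $K$ of $Y$ below degree $m$ is a product of Eilenberg–Mac Lane spaces of even degrees. The map $Y\to K$ extends over $C$. The new cell represents $\gamma\ne0$ in $H_{m+1}(K,Y;\mathbf Q)=\pi_m(Y)\otimes\mathbf Q$. Choose a class in $H^{m+1}(K,Y;\mathbf Q)$ which does not vanish on it. Its image in $H^{m+1}(K;\mathbf Q)$ is decomposable, is zero on $Y$, and is non-zero on $C$.

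b) A non-trivial homomorphism $SU(2)\to X$ is non-zero on $H_3(-;\mathbf Q)$.

c) By a) we may assume that $\pi_1X$ is infinite. Then $\pi_2X\ne0$, and the sphere theorem gives an essential embedded sphere. If this sphere separates, then $\pi_1X$ is a non-trivial free product. By residual finiteness ([He] and geometrization), both factors have non-trivial finite quotients. In the cover corresponding to the product of these quotients, the sphere has a non-separating lift.

So in any case some finite cover $Y$ has a class $a\in H^2(Y;\mathbf Q)$ which is non-zero on a sphere. Compose this sphere with the Hopf map. The class $a^2$ shows that the resulting map $S^3\to Y$ is visible. ∎

Together with (4.2.1) this gives two complete classifications.

**(4.3.8) Corollary.** *The operad of a closed orientable surface is quadratic if and only if the genus is positive. The operad of a compact connected Lie group is quadratic if and only if the group is a torus. In the remaining cases the operad is not generated in any bounded arity.*
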